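# Curvature of the fixed rank manifold and the condition geodesics of polynomial systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of following a zero along a path of polynomial systems is bounded in terms of the length of the path in the condition metric. Beltrán, Dedieu, Malajovich and Shub proved that, for linear systems, the logarithm of the condition number is convex along the geodesics of this metric, and asked whether the same holds in higher degrees. The question is answered here in the negative for every nonlinear list of degrees. The Hessian of the smallest singular value is diagonalized by means of the Weingarten map of the fixed rank matrix manifold. As soon as one equation is nonlinear, the negative principal curvatures are shown to create interior maxima of the condition number on minimizing geodesics. It is then demonstrated that the ratio between such a maximum and the values at the endpoints is bounded by no absolute constant. Finally, a maximum principle is recovered: this ratio is always at most polynomial in the size of the input.

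**Key words.** Condition number, condition metric, self-convexity, homotopy continuation, fixed rank matrix manifold, Weingarten map, Singular Value Decomposition.

**AMS subject classifications.** 65H10, 65H20, 65F35, 53A07, 53C22, 15A18

## 1. Introduction

Path following is among the most widely used strategies for solving polynomial equations, and it underlies the average polynomial time algorithms that answered Smale's 17th problem [7, 14]. A system with a known zero is deformed into the system of interest, and the zero is tracked by Newton's method. The cost of this procedure is governed by the normalized condition number $\mu$ of Shub and Smale [16]. For $n$ equations of degrees at most $D$, Shub [15] proved that a path $\gamma(s)=(f_s,\zeta_s)$ of systems and zeros can be followed in a number of steps of order $D^{3/2}\mathcal L(\gamma)$, where

$$\mathcal L(\gamma)=\int \mu(\gamma(s))\,|\dot\gamma(s)|\,\mathrm ds \tag{1.1}$$

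is its *condition length*. The best paths for this estimate are the geodesics of the *condition metric* defined by (1.1). Beltrán and Shub [8] showed that these are remarkably short: the distance between two pairs grows only logarithmically with their condition numbers.

One expects that such geodesics avoid ill-posed problems. For linear systems, Beltrán, Dedieu, Malajovich and Shub [5, 6] established this in a strong form, which they called *self-convexity*:

$$s\mapsto\log\mu(\gamma(s))\ \text{ is convex for every geodesic }\gamma\text{ of unit condition speed.}\tag{1.2}$$

In particular, the worst conditioned point of a geodesic is one of its endpoints. The linear geodesics were also studied by Boito and Dedieu [9]. Whether (1.2) holds in higher degrees was left open in [5, 6], and the question appears as Problem P.14 in the monograph of Bürgisser and Cucker [10]. We are not aware of any subsequent answer. Combining [8] with the Lipschitz estimates of [15] only bounds $\mu$ along a minimizing geodesic by an exponential factor times a large power of its values at the endpoints.

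Independently, the extrinsic geometry of low rank matrices was developed for the needs of optimization and model order reduction. Absil, Mahony and Trumpf [1] computed the Weingarten map of the fixed rank manifold. Feppon and Lermusiaux [12] diagonalized it. They found that the principal curvatures are ratios of singular values, occurring in pairs of opposite signs, and deduced the differential of the truncated Singular Value Decomposition (SVD). This bears on (1.2) because $1/\mu$ is the distance from a Jacobian matrix to that manifold.

The present article uses this description of the curvature to settle the question, and then examines what survives of (1.2). Three results are obtained. First, self-convexity holds only when all the equations are linear (Theorem 4.1). In a nonlinear system, moving the zero changes the Jacobian at a reduced cost. When this cheap motion has a component along a direction of negative principal curvature, $\mu$ can have a strict interior maximum on a minimizing geodesic. Second, the failure is not a matter of a constant factor: the maximum can be $(n-1)/4$ times larger than the values at both endpoints (Theorem 4.2). Third, the consequence of (1.2) that matters for complexity remains true. Along every minimizing geodesic, $\mu$ exceeds its values at the endpoints by a factor at most $N^{O(1)}$, where $N$ is the number of coefficients of the system (Theorem 5.1).

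The exposition proceeds as follows. The solution variety and its metric are introduced in section 2. The Hessian of the smallest singular value is derived from the Weingarten map in section 3. The two negative results are the subject of section 4, and the maximum principle is stated and discussed in section 5. Two longer proofs are deferred to the appendices.

### Notations

| Symbol | Meaning |
|---|---|
| $d_1,\dots,d_n$ | Degrees of the equations |
| $D=\max d_i$, $\ \Lambda=\sqrt{3D}$ | Largest degree, and a Lipschitz constant |
| $\mathcal H$, $\ N=\dim_{\mathbb C}\mathcal H$ | Space of homogeneous systems in $X_0,\dots,X_n$ |
| $e_0,\dots,e_n$ | Canonical basis of $\mathbb C^{n+1}$ |
| $V$, $\ W$ | Solution variety, and its well-posed part |
| $\rho=1/\mu$ | Reciprocal condition number |
| $\mathscr M$ | Manifold of complex $n$-by-$n$ matrices of rank $n-1$ |
| $\Pi_{\mathscr M}$ | Orthogonal projection onto $\mathscr M$ (truncated SVD) |
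| $\sigma_1(A)\ge\dots\ge\sigma_n(A)$ | Singular values of $A$ |
| $\Vert A\Vert$, $\ \Vert A\Vert_{\rm op}$ | Frobenius and operator norms |
| $E_{ij}$ | Elementary matrices |

Complex spaces are regarded as Euclidean spaces through the real part of their Hermitian product.

## 2. Riemannian set up: solution variety, moving frames, condition geodesics

This section recalls the framework of [10, 15] and gives the two estimates on paths that are used throughout.

The space $\mathcal H$ of systems $f=(f_1,\dots,f_n)$, with $f_i$ homogeneous of degree $d_i$, carries the Weyl product. The monomials $m_\alpha=\sqrt{d_i!/\alpha!}\,X^\alpha$ are orthonormal for this product, which is invariant under $f\mapsto f\circ U$ for unitary $U$. Set

$$\mathrm{lin}(f)=\big(d_i^{-1/2}\,\partial_jf_i(e_0)\big)_{1\le i,j\le n},\qquad \iota(Y)_i=\sqrt{d_i}\,X_0^{d_i-1}\sum_{j=1}^nY_{ij}X_j .$$

The map $\iota:\mathbb C^{n\times n}\to\mathcal H$ is an isometric embedding, and $\mathrm{lin}$ is its adjoint.

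**Definition 2.1.** The solution variety is the compact manifold
$$V=\{(f,\zeta)\in\mathbb P(\mathcal H)\times\mathbb P^n\mid f(\zeta)=0\},$$
with the metric $g$ induced by the two Fubini–Study metrics. For unit representatives $f,\zeta$ and a unitary $U$ with $Ue_0=\zeta$, set
$$\rho(f,\zeta)=\sigma_n(\mathrm{lin}(f\circ U)),\qquad \mu=1/\rho .$$
The condition metric is $\mu^2g$ on $W=\{\rho>0\}$.

This is the usual normalized condition number. Since $\|\mathrm{lin}(f\circ U)\|\le1$, one has $\rho\le n^{-1/2}$.

Consider a Lipschitz path $\gamma(s)=(f_s,\zeta_s)$ in $V$. Unit representatives are always chosen with $\dot f\perp f$ and $\dot\zeta\perp\zeta$ in the Hermitian sense, so that $|\dot\gamma|^2=\|\dot f\|^2+\|\dot\zeta\|^2$. A *moving frame* is a unitary solution of $\dot U=(\dot\zeta\zeta^*-\zeta\dot\zeta^*)U$ with $Ue_0=\zeta$ initially, hence at all times. Write
$$w=U^*\dot\zeta\perp e_0,\qquad A_s=\mathrm{lin}(f_s\circ U_s).$$

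**Lemma 2.2.** *Almost everywhere along $\gamma$,*

$$\dot A=\mathrm{lin}(\dot f\circ U)+\mathrm{lin}\big(X_0\,\partial_w(f\circ U)\big),\qquad \|\dot A\|\le\Lambda|\dot\gamma| .\tag{2.1}$$

*In particular $\rho$ is $\Lambda$-Lipschitz on $V$. Furthermore, let $Y_s$ be a Lipschitz path of matrices such that $A_s+Y_s$ is invertible. Then the path $(f_s+\iota(Y_s)\circ U_s^{-1},\zeta_s)$ lies in $W$, and its condition length is at most*

$$\int\frac{(1+2\Lambda\|Y\|)\,|\dot\gamma|+\|\dot Y\|}{\sigma_n(A+Y)}\,\mathrm ds .\tag{2.2}$$

*Proof.* Since $U^*\dot U=we_0^*-e_0w^*$, every path $h_s$ in $\mathcal H$ satisfies
$$\frac{\mathrm d}{\mathrm ds}(h\circ U)=\dot h\circ U+\mathcal D_w(h\circ U),\qquad \mathcal D_w=X_0\partial_w-(w^*X)\partial_0 .$$
For $h=f$, the term containing $\partial_0$ does not contribute to $\mathrm{lin}$, because $f\circ U$ vanishes at $e_0$. This gives the identity in (2.1).

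For the estimates, a unitary change of $X_1,\dots,X_n$ reduces to $w=\|\dot\zeta\|e_1$. The operator $X_0\partial_1$ sends $m_\alpha$ to $\sqrt{\alpha_1(\alpha_0+1)}$ times a unit monomial. The operator $X_1\partial_0$ does the same with the factor $\sqrt{\alpha_0(\alpha_1+1)}$. Distinct monomials have orthogonal images. Therefore
$$\|\mathrm{lin}(X_0\partial_wh)\|\le\sqrt{2D-2}\,\|h\|\|\dot\zeta\|,\qquad \|\mathcal D_w\iota(Y)\|\le\sqrt{3D-2}\,\|Y\|\|\dot\zeta\| .$$
The first inequality gives $\|\dot A\|\le\sqrt{2D-1}\,|\dot\gamma|$.

The system $h=f+\iota(Y)\circ U^{-1}$ vanishes at $\zeta$ and has condition number $\|h\|/\sigma_n(A+Y)$. It satisfies
$$\|h\|\le1+\|Y\|,\qquad \|\dot h\|\le\|\dot f\|+\|\dot Y\|+\Lambda\|Y\|\|\dot\zeta\|.$$
Its condition speed is at most $(\|\dot h\|^2+\|h\|^2\|\dot\zeta\|^2)^{1/2}/\sigma_n(A+Y)$. The triangle inequality and $\Lambda+1\le2\Lambda$ yield (2.2). ∎

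By Lemma 2.2, $\log\mu$ is $\Lambda$-Lipschitz for the condition metric, so closed bounded subsets of $W$ are compact. Since $W$ is connected, any two of its points are joined by a *minimizing geodesic*, that is, a path of least condition length.

**Definition 2.3.** The *overshoot* of the degrees $(d_1,\dots,d_n)$ is
$$\Theta=\sup_\gamma\ \frac{\max_s\mu(\gamma(s))}{\max\{\mu(x),\mu(x')\}},$$
where $\gamma$ ranges over all minimizing geodesics and $x,x'$ are the endpoints of $\gamma$.

Self-convexity implies $\Theta=1$. The following criterion is equivalent to the one given in [5].

**Proposition 2.4.** *Let $\rho$ be a smooth positive function on a Riemannian manifold with metric $g$. Along the unit speed geodesic of $\rho^{-2}g$ issued in a direction $v$, one has initially*

$$(\log\rho^{-1})''=|\nabla\rho|^2-\frac{\mathrm{Hess}(\rho^2/2)(v,v)}{|v|^2},\tag{2.3}$$

*where the right-hand side is computed with $g$.*

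*Proof.* For $\varphi=-\log\rho$, the Hessian of $\varphi$ in the metric $e^{2\varphi}g$ is
$$\mathrm{Hess}\,\varphi-2\,\mathrm d\varphi\otimes\mathrm d\varphi+|\nabla\varphi|^2g=\rho^{-2}\big(|\nabla\rho|^2g-\mathrm{Hess}(\rho^2/2)\big).$$
It is evaluated on the vector $\rho v/|v|$. ∎

## 3. Curvature of the fixed rank manifold and the Hessian of the smallest singular value

For a submanifold of a Euclidean space and a normal vector $\xi$ at a point $R$, the Weingarten map $L_R(\xi)$ is the symmetric endomorphism of the tangent space such that
$$\langle L_R(\xi)\dot R,\dot R\rangle=\langle\xi,\ddot R\rangle$$
for curves drawn on the submanifold. Its eigenvalues are the principal curvatures.

**Theorem 3.1** ([12, section 3], see also [2]). *Suppose that every point of an open set has a unique nearest point in the closure of a smooth submanifold, and that this nearest point lies in the submanifold. Then the nearest point projection $\Pi$ is differentiable on the open set. With $R=\Pi(A)$, its differential at $A$ vanishes on the normal space and equals $(I-L_R(A-R))^{-1}$ on the tangent space.*

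By the Eckart–Young theorem, this applies to $\mathscr M$ on the set $\{\sigma_{n-1}>\sigma_n\}$, where $\|A-\Pi_{\mathscr M}(A)\|=\sigma_n(A)$. The next proposition is the complex version, in corank one, of the diagonalization obtained in [12, section 4]. Matrices $Z$ are written in bases of singular vectors of $A$, and one sets
$$z_i^\pm=(Z_{in}\pm\overline{Z_{ni}})/\sqrt2,\qquad 1\le i<n .$$

**Proposition 3.2.** *Let $A$ have singular values $\sigma_{n-1}>\sigma_n>0$, and let $R=\Pi_{\mathscr M}(A)$. The nonzero principal curvatures of $\mathscr M$ in the direction $A-R$ are $\pm\sigma_n/\sigma_i$, with principal coordinates $z_i^\pm$. Consequently,*

$$\mathrm{Hess}\Big(\frac{\sigma_n^2}{2}\Big)(Z,Z)=|Z_{nn}|^2+\sum_{i<n}\Big[\frac{\sigma_n}{\sigma_i+\sigma_n}|z_i^-|^2-\frac{\sigma_n}{\sigma_i-\sigma_n}|z_i^+|^2\Big].\tag{3.1}$$

*Proof.* Near $R=\mathrm{diag}(\sigma_1,\dots,\sigma_{n-1},0)$, the manifold is defined by the vanishing of the Schur complement of the leading block. The tangent space is therefore $\{Z_{nn}=0\}$, and a curve with velocity $Z$ satisfies $\ddot R_{nn}=2\sum_{i<n}Z_{ni}Z_{in}/\sigma_i$. Since $A-R=\sigma_nE_{nn}$,
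$$\langle L_R(A-R)Z,Z\rangle=\sum_{i<n}\frac{2\sigma_n}{\sigma_i}\mathrm{Re}(Z_{ni}Z_{in})=\sum_{i<n}\frac{\sigma_n}{\sigma_i}\big(|z_i^+|^2-|z_i^-|^2\big).$$
The gradient of $\sigma_n^2/2$ is $A-\Pi_{\mathscr M}(A)$. By Theorem 3.1, the Hessian has the eigenvalue $1$ on the normal space, and the eigenvalue $-\kappa/(1-\kappa)$ on a principal direction of curvature $\kappa$. ∎

**Remark 3.3.** For the Frobenius metric, $|\nabla\sigma_n|=1$ and the form (3.1) is at most $\|Z\|^2$. Hence (2.3) is nonnegative, as found in [5]. There is no margin, however: equality holds for $Z=\mathrm iE_{nn}$, the direction in which one turns around $\mathscr M$. Convexity is thus lost if the metric allows this rotation to carry, at no extra cost, a component along a direction of negative curvature.

## 4. The failure of self-convexity in higher degrees

### 4.1. Negative principal curvatures create interior maxima of the condition number

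The second term of (2.1), which is absent for linear systems, produces the situation described in Remark 3.3.

**Theorem 4.1.** *Assume $D\ge2$. There is a minimizing geodesic of unit condition speed, along which $\mu$ is smooth, such that at an interior point*
$$(\log\mu)'=0\qquad\text{and}\qquad(\log\mu)''<0 .$$
*If $n\ge2$, one can take $\mu$ arbitrarily large at this point, with $(\log\mu)''$ arbitrarily close to $-\frac{(D-1)^2}{3(D+1)}$.*

*In particular $\Theta>1$. In view of [6], the condition number is self-convex if and only if $d_1=\dots=d_n=1$.*

*Proof.* Short arcs of Riemannian geodesics are minimizing. It is therefore enough to find a point near which $\mu$ is smooth, and a direction $v$ such that $\mathrm d\rho(v)=0$ and (2.3) is negative. The case $n=1$ is treated in Appendix A. Assume $n\ge2$ and $d_1=D$, and set $\beta=\sqrt{2(D-1)}$.

*Step 1: the differential of the Jacobian.* Consider the point $x^0=(f^0,e_0)$ of $V$, where
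$$f^0=\Big(\tbinom D2^{1/2}X_0^{D-2}X_1^2,\,0,\dots,0\Big).$$
Since $\mathrm{lin}(f^0)=0$, the tangent space at $x^0$ is
$$T=\{(\dot f,w)\mid \dot f\perp f^0,\ \dot f(e_0)=0,\ w\perp e_0\}.$$
Choose smooth unit representatives and frames near $x^0$, equal to $f^0$ and $I$ at $x^0$. They define a smooth matrix $A(x)$ with $\rho=\sigma_n(A)$. Other choices multiply $A$ by unitary factors equal to $I$ at $x^0$. Since $A(x^0)=0$, they give the same differential $\mathcal A$ at $x^0$. By (2.1),
$$\mathcal A(\dot f,w)=\mathrm{lin}(\dot f)+\beta w_1E_{11}.$$
This map is complex linear and onto. Its adjoint is $\mathcal A^*Z=(\iota(Z),\beta Z_{11}e_1)$, so that

$$\mathcal A\mathcal A^*Z=Z+\beta^2Z_{11}E_{11}.\tag{4.1}$$

*Step 2: a flat model.* Consider $\rho_0(y)=\sigma_n(\mathcal Ay)$ on the Euclidean space $T$. Let $u_\pm=(e_1\pm e_2)/\sqrt2\in\mathbb C^n$, and choose $y_0$ such that
$$\mathcal Ay_0=3\sum_{j\ge3}E_{jj}+2\,u_+u_+^*+u_-u_-^* .$$
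The two smallest singular values of this matrix are $2$ and $1$, and the gradient of $\sigma_n$ there is $\xi=u_-u_-^*$. Hence $\nabla\rho_0(y_0)=\mathcal A^*\xi$. Since $E_{11}=\frac12(u_++u_-)(u_++u_-)^*$, equation (4.1) gives
$$\mathcal A\mathcal A^*\xi=q\,u_-u_-^*+\frac{\beta^2}4\big(u_+u_-^*+u_-u_+^*+u_+u_+^*\big),\qquad q=1+\frac{\beta^2}4=\frac{D+1}2 .$$
Take $v=\mathrm i\mathcal A^*\xi$. Then $|\nabla\rho_0|^2=|v|^2=q$ and $\mathrm d\rho_0(v)=0$. In the singular bases, the matrix $Z=\mathcal Av$ has
$$Z_{nn}=\mathrm iq,\qquad z_{n-1}^+=0,\qquad |z_{n-1}^-|^2=\beta^4/8,$$
and the other coordinates $z_i^\pm$ vanish. Only the negative curvature is involved, and (3.1) yields
$$\mathrm{Hess}(\rho_0^2/2)(v,v)=q^2+\beta^4/24 .$$
The quantity (2.3) is therefore equal to
$$-\frac{\beta^4}{24q}=-\frac{(D-1)^2}{3(D+1)} .$$

*Step 3: back to the solution variety.* Let $y\mapsto x(y)$ be a chart of $V$ centered at $x^0$ whose differential is the identity of $T$. As $\varepsilon\to0$, the matrix $\varepsilon^{-1}A(x(\varepsilon y))$ converges smoothly to $\mathcal Ay$, and $\sigma_n$ is smooth near $\mathcal Ay_0$. Near $y_0$, the pullback of the condition metric by $y\mapsto x(\varepsilon y)$ thus converges in $C^2$ to $\rho_0^{-2}|\mathrm dy|^2$, and $\log(\varepsilon\mu)$ converges in $C^2$ to $-\log\rho_0$.

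Since $\mathrm d\rho_0(y_0)\ne0$, there are directions $v_\varepsilon\to v$ in the kernel of $\mathrm d\mu$ at $y_0$. The second derivative of $\log\mu$ along the corresponding geodesics converges to the value of Step 2, while $\mu\sim1/\varepsilon$. ∎

### 4.2. No absolute constant bounds the overshoot

When the degree is large, moving the zero is so much cheaper than changing the system that a geodesic can be forced through a wall of ill-conditioned pairs.

**Theorem 4.2.** *Let $n\ge3$ and $d_1=\dots=d_n=d\ge64\,n^3(1+\log n)^2$. Then $\Theta\ge(n-1)/4$.*

*Proof.* Set $k=n-1$, $\lambda=\sqrt{(d-1)/k}$ and $\eta=2(1+\log k)/\lambda$. The assumption on $d$ gives $\eta\le1/(4k)$. Let $\omega_2,\dots,\omega_n$ be the $k$-th roots of unity. All asymptotic notations refer to $\varepsilon\to0$, with $n$ and $d$ fixed. For $|z|\le2\varepsilon$, define $\zeta^z=(1:z:0:\dots:0)$ and
$$f^z_1=\sqrt d\,\lambda\varepsilon\,X_0^{d-1}(X_1-zX_0),\qquad f^z_j=\sqrt d\,\lambda\,X_0^{d-2}X_j(X_1-\varepsilon\omega_jX_0),\quad 2\le j\le n .$$

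*Step 1: a short path.* One has $1\le\|f^z\|\le1+O(\varepsilon^2)$. The Jacobian at $\zeta^z$ is diagonal in the orthogonal basis $(e_1-\bar ze_0,e_2,\dots,e_n)$ of $(\zeta^z)^\perp$. Hence
$$\rho(f^z,\zeta^z)=(1+o(1))\,\lambda\min\big\{\varepsilon,\ \min_j|z-\varepsilon\omega_j|\big\}.$$
The speed of $(f^z,\zeta^z)$ in $V$ is $(1+o(1))|\dot z|$.

Take $z=\varepsilon re^{\mathrm i\pi/k}$ for $0\le r\le2$. At both endpoints, $\rho=(1+o(1))\lambda\varepsilon$. Along the path,
$$|z-\varepsilon\omega_j|\ge\varepsilon\max\{|1-r|,\sin(\pi/k)\}\ge\varepsilon\max\{|1-r|,2/k\}.$$
Its condition length is thus at most $(2+o(1))(1+\log(k/2))/\lambda<\eta$.

*Step 2: a bound on $\rho$ along the geodesic.* Let $\gamma=(f_s,\zeta_s)$ be a minimizing geodesic between the same endpoints, starting at the normalization of $f^0$ and at $e_0$. Since $\mathcal L(\gamma)<\eta$ and $\log\rho$ is $\Lambda$-Lipschitz, $\rho=O(\varepsilon)$ along $\gamma$. The length of $\gamma$ in $V$ is then $O(\varepsilon)$, and $\zeta_s=e_0+O(\varepsilon)$. Let $z_s$ be the value of $X_1/X_0$ at $\zeta_s$, and let $f_{\rm in}=f^0/\|f^0\|$.

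Fix $j\ge2$ and decompose $e_j=v+c\,\zeta_s$, with $v\perp\zeta_s$ and $c=O(\varepsilon)$. Euler's identity gives $f_s'(\zeta_s)\zeta_s=0$, whence
$$\rho\,\|v\|\le d^{-1/2}\|f_s'(\zeta_s)e_j\|.$$
For any $h\in\mathcal H$, one has $\|h'(\zeta_s)v\|\le\sqrt d\,\|h\|\|v\|$ and $\|h'(\zeta_s)\zeta_s\|\le d\,\|h\|$. Moreover, the definition of $f^0$ gives $d^{-1/2}\|f_{\rm in}'(\zeta_s)e_j\|\le\lambda|z_s-\varepsilon\omega_j|$. Taking $h=f_s-f_{\rm in}$, one obtains

$$\rho(\gamma(s))\le(1+o(1))\Big(\lambda\min_j|z_s-\varepsilon\omega_j|+\|f_s-f_{\rm in}\|\Big).\tag{4.2}$$

*Step 3: crossing the wall.* Let $s_1$ be the first time at which $|z_s|=\varepsilon$, and let $\bar\rho$ be the maximum of $\rho$ up to that time. Until $s_1$, one has $\|f_s-f_{\rm in}\|\le\eta\bar\rho$. Then (4.2) gives $\bar\rho\le(1+o(1))(2\lambda\varepsilon+\eta\bar\rho)$, so that $\bar\rho\le3\lambda\varepsilon$.

At time $s_1$, some $\varepsilon\omega_j$ is within $\pi\varepsilon/k$ of $z_{s_1}$. A second use of (4.2) yields
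$$\rho(\gamma(s_1))\le(1+o(1))\,\frac{\pi+3/4}{k}\,\lambda\varepsilon .$$
Since $\pi+3/4<4$, the overshoot of $\gamma$ exceeds $k/4$ for small $\varepsilon$. ∎

## 5. A maximum principle with polynomial loss

Theorem 4.2 leaves open the possibility that geodesics pass through exponentially ill-conditioned pairs. Relative to the size of the input, this does not happen.

**Theorem 5.1.** *For all degrees,*

$$\Theta\le8\Lambda\sqrt n\,\big(576\,\Lambda(n+\Lambda)\big)^{\min\{12\Lambda,\,100n\}} .\tag{5.1}$$

*Consequently, there is an absolute constant $C$ such that, for $D\ge2$,*

$$\Theta\le(nD)^{C\min\{n,\sqrt D\}}\le N^{7C}.\tag{5.2}$$

*Proof.* See Appendix B. ∎

The factor in (5.1) depends neither on the condition numbers of the endpoints nor on their distance. Along every minimizing geodesic,
$$\log\mu\le\max_{\rm endpoints}\log\mu+O(\log N).$$
The two exponents come from two different ways of shortening a path that approaches $\mathscr M$ too closely.

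**The exponent $\sqrt D$.** The Jacobian can be steered around the tube $\{\sigma_n<\tau\}$ of $\mathscr M$. The detour lengthens its trajectory by an absolute factor only. Since the detour does not benefit from the cheap motion of the zero, a further factor $\Lambda$ is lost.

**The exponent $n$.** A small constant random matrix can be added to the Jacobian along a whole arc. This preserves the cheap motion. The loss is now a factor $n$, which comes from the Gaussian measure of the tubes around $\mathscr M$.

**Remark 5.2.** Theorems 4.2 and 5.1 do not determine the exact growth of $\Theta$. In particular, it is not decided here whether $\Theta$ is bounded by a polynomial in $n$ and $D$ jointly. Theorem 5.1 also makes no claim about geodesics that are only locally minimizing.

## 6. Conclusion

The self-convexity of the condition number was shown to be a property of linear systems only. For two or more equations, its failure was traced to the negative principal curvatures of the fixed rank manifold. These are harmless for the Frobenius metric, but not once the motion of the zero makes some variations of the Jacobian cheaper than others. The resulting overshoot is bounded by no absolute constant, yet it is always polynomial in the size of the input. Minimizing geodesics therefore do stay away from ill-posed problems, in the sense that is relevant to complexity estimates. The sharp order of the overshoot and the efficient approximation of these geodesics remain natural directions for further work.

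## Appendix A. Proof of Theorem 4.1 for one equation

Let $n=1$, $d\ge2$ and $\beta^2=2(d-1)$. The function $\rho$ is smooth on $W$. Denote by $m_k=\binom dk^{1/2}X_0^{d-k}X_1^k$ the orthonormal monomials. Symmetries are used to avoid second derivatives, as they were in [6].

Let $S_0$ be the matrix exchanging $e_0$ and $e_1$. The group $\exp(\mathrm itS_0)$ acts on $V$ by isometries that preserve $\rho$. Its generator $K$ is thus a Killing field of the condition metric, with $\mathrm d\rho(K)=0$. For a Killing field and an invariant function $\varphi$, one has $\mathrm{Hess}\,\varphi(K,K)=\frac12\langle\nabla\varphi,\nabla|K|^2\rangle$. Apply this identity in the condition metric to $\varphi=-\log\rho$. It then suffices to find a point where $K\ne0$ and where $|K|_g^2/\rho^2$ has a positive derivative in the direction $\nabla\rho$.

For unit representatives,
$$|K|_g^2=\|Sf\|^2-\langle Sf,f\rangle^2+1-\langle S_0\zeta,\zeta\rangle^2 ,$$
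where $S=X_0\partial_1+X_1\partial_0$. This operator satisfies $Sm_k=c_km_{k-1}+c_{k+1}m_{k+1}$, with $c_k^2=k(d-k+1)$.

Consider $f=\rho\,m_1+b\,m_2$ and $\zeta=e_0$, with $\rho,b>0$ and $\rho^2+b^2=1$. The tangent vectors are the pairs $(\dot f,we_1)$ such that $\dot f=\sum\dot a_km_k\perp f$ and $\dot a_0=-\sqrt d\rho w$. By (2.1), $\mathrm d\rho=\mathrm{Re}(\dot a_1+\beta bw)$. The gradient $\nabla\rho$ is therefore given by
$$w=\frac{\beta b}{1+d\rho^2},\qquad\dot f=-\sqrt d\,\rho w\,m_0+b^2m_1-\rho b\,m_2 .$$
For this vector, direct computation gives $\langle Sf,f\rangle=2\beta\rho b$ and
$$\langle Sf,S\dot f\rangle=\rho b^2\Big(6-2d-\frac{d\beta^2}{1+d\rho^2}\Big),\qquad\langle Sf,\dot f\rangle=-\beta b\Big(\frac{d\rho^2}{1+d\rho^2}+\rho^2-b^2\Big).$$
The term $\langle S_0\zeta,\zeta\rangle^2$ is stationary at $\zeta=e_0$. As $b\to0$, one has $|K|_g^2\to3d-1$, and the derivatives along $\nabla\rho$ are
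$$\mathrm d|K|_g^2=2\langle Sf,S\dot f\rangle-4\langle Sf,f\rangle\langle Sf,\dot f\rangle=\frac{24d^2-4d-4}{d+1}\,b^2+O(b^4),$$
$$\mathrm d(\rho^2)=2\rho\,(b^2+\beta bw)=\frac{2(3d-1)}{d+1}\,b^2+O(b^4).$$
Hence
$$\mathrm d\big(|K|_g^2/\rho^2\big)=\frac{6d^2+8d-6}{d+1}\,b^2+O(b^4),$$
which is positive for small $b$. ∎

## Appendix B. Proof of Theorem 5.1

The general scheme, which compares a geodesic with shortcuts at every scale, goes back to the work of Gehring and Osgood [13] on the quasihyperbolic metric. Paths obtained by rotating a system and raising its small singular values were used in [8].

**Lemma B.1.** *Let $A,A'$ be complex matrices with $\sigma_n\ge\tau>0$. They are joined by a path of length at most $6\|A-A'\|$ on which $\sigma_n\ge\tau$ and the Frobenius norm is at most $\max\{\|A\|,\|A'\|\}$.*

*Proof.* Write the polar decompositions $A=QP$ and $A'=Q'P'$. The inequality of Araki and Yamagami [3] states that $\|P-P'\|\le\sqrt2\|A-A'\|$.

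Follow first the segment from $QP$ to $QP'$. Then follow $s\mapsto Qe^{s\Omega}P'$, where $\Omega$ is skew-Hermitian, $e^\Omega=Q^*Q'$ and $\|\Omega\|_{\rm op}\le\pi$. Both constraints hold along this path. Since $|\theta|\le\frac\pi2|e^{\mathrm i\theta}-1|$ on $[-\pi,\pi]$, the second part has length
$$\|\Omega P'\|\le\frac\pi2\|Q'P'-QP'\|\le\frac\pi2(1+\sqrt2)\|A-A'\| .$$
Finally, $\sqrt2+\frac\pi2(1+\sqrt2)<6$. ∎

**Lemma B.2.** *Let $\gamma$ be a minimizing geodesic with $\rho=\tau$ at both endpoints. Let $\ell>0$ be its length in $V$ and $\mathcal L$ its condition length. Then*

$$\mathcal L\le12\Lambda\ell/\tau .\tag{B.1}$$

*If in addition $\rho\le\tau\le1/(4\Lambda\sqrt n)$ along $\gamma$, then*

$$\mathcal L\le\mathcal L_0:=64(n+\Lambda).\tag{B.2}$$

*Proof.* By (2.1), the path $A_s$ has length at most $\Lambda\ell$. Join its endpoints by the path $A'_s$ of Lemma B.1, and apply (2.2) with $Y=A'-A$. The matrix $Y$ vanishes at both ends, $\|Y\|\le2$ and $\int\|\dot Y\|\le7\Lambda\ell$. Minimality gives $\mathcal L\le(1+11\Lambda)\ell/\tau$, which implies (B.1).

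For (B.2), a competitor is built in three parts. At each end, $\gamma$ is kept fixed while the matrix $QP$ is moved along the segment to $Q(P+\ell I)$, or back. By (2.2), each of these two moves costs at most $\sqrt n\log(1+\ell/\tau)$.

The two raised matrices have $\sigma_n\ge\ell$, have norms at most $1+\sqrt n\ell$, and are at distance at most $(\Lambda+2\sqrt n)\ell$. Join them by Lemma B.1 while $\gamma$ is traversed. By (2.2), this part costs at most
$$1+2\Lambda(2+\sqrt n\ell)+\Lambda+6(\Lambda+2\sqrt n)\le12\Lambda+12\sqrt n+2\Lambda\sqrt n\,\ell .$$
Now $\ell\le\tau\mathcal L$. It follows that $2\Lambda\sqrt n\,\ell\le\mathcal L/2$ and
$$2\sqrt n\log(1+\ell/\tau)\le2\sqrt{n\mathcal L}\le\mathcal L/4+4n .$$
Minimality gives $\mathcal L/4\le4n+12\Lambda+12\sqrt n$, whence (B.2). ∎

**Lemma B.3.** *Let $G$ be an $n$-by-$n$ matrix of independent centered complex Gaussian entries of variance $1/n$, conditioned on $\|G\|_{\rm op}\le6$. For every matrix $A$ and every $\delta>0$,*
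$$\mathbb E\big[\sigma_n(A+\delta G)^{-1}\big]\le4n/\delta .$$

*Proof.* Without conditioning, $\mathbb P(\sigma_n(A+\delta G)<\varepsilon)\le n^2\varepsilon^2/\delta^2$ for all $\varepsilon>0$, by [4]. Integrating this bound gives $\mathbb E[\sigma_n(A+\delta G)^{-1}]\le2n/\delta$.

A real standard Gaussian matrix has expected operator norm at most $2\sqrt n$ [11]. Hence $\mathbb E\|G\|_{\rm op}\le2\sqrt2$ before conditioning, and the conditioning event has probability at least $1/2$. ∎

*Proof of Theorem 5.1.* Parameterize a minimizing geodesic $\gamma$ by its arc length in $V$. Let $t$ be the smaller of the values of $\rho$ at the endpoints, and let $\rho_*$ be the minimum of $\rho$ along $\gamma$, attained at $s_*$. The ratio to be bounded is $t/\rho_*$. Set
$$\tau_0=\frac t{4\Lambda}\le\frac1{4\Lambda\sqrt n}.$$
One may assume $2\rho_*\le\tau_0$, since otherwise $t/\rho_*<8\Lambda$.

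For $\rho_*<\tau\le\tau_0$, let $I_\tau$ be the connected component of $\{\rho<\tau\}$ containing $s_*$. Denote by $\ell(\tau)$ its length and by $\mathcal L(\tau)$ its condition length. Lemma B.2 applies to each of these arcs. Define
$$\Psi(\tau)=\int_{\rho_*}^\tau\frac{\ell(r)}{r^2}\,\mathrm dr .$$
The arcs $I_r$ are nested and $\rho<r$ on $I_r$, so Fubini's theorem gives $\Psi(\tau)\le\mathcal L(\tau)$. Since $\rho$ is $\Lambda$-Lipschitz, $\ell(r)\ge2(r-\rho_*)/\Lambda$. Therefore

$$\mathcal L(2\rho_*)\ge\Psi(2\rho_*)\ge\frac{2\log2-1}{\Lambda}\ge\frac1{3\Lambda}.\tag{B.3}$$

*Step 1: the exponent $12\Lambda$.* By (B.1), $\Psi(\tau)\le12\Lambda\tau\Psi'(\tau)$ almost everywhere. Integrating between $2\rho_*$ and $\tau_0$, and using (B.2) and (B.3), one obtains
$$\Big(\frac{\tau_0}{2\rho_*}\Big)^{1/(12\Lambda)}\le\frac{\Psi(\tau_0)}{\Psi(2\rho_*)}\le3\Lambda\mathcal L_0 .$$
Hence

$$t/\rho_*\le8\Lambda\,(3\Lambda\mathcal L_0)^{12\Lambda}.\tag{B.4}$$

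*Step 2: the exponent $100n$.* Let $I=I_{\tau_0}$, and let $\mathrm d\nu=\mathrm ds/\rho$ on $I$, so that $\nu(I)\le\mathcal L_0$. Set $\theta_0=\tau_0/\sqrt n$. For $0<\theta\le\theta_0$, let $Y=\theta G/12$ with $G$ as in Lemma B.3. Then
$$\|Y\|_{\rm op}\le\theta/2,\qquad\|Y\|\le y:=\frac{\tau_0\theta}{2\theta_0}\le\frac{\tau_0}2 .$$
Consider the competitor that adds $Y$ linearly at the left end of $I$, keeps it constant along $I$, and removes it at the right end. By (2.2) and minimality,
$$\nu(I)\le\frac{4y}{\tau_0}+(1+2\Lambda y)J,\qquad J=\int_I\frac{\mathrm ds}{\sigma_n(A_s+Y)} .$$
If $A_s+Y$ is singular somewhere, the inequality still holds, because the denominator is Lipschitz and $J=+\infty$. Since $2\Lambda\tau_0\le1$ and $\mathcal L_0\ge4$, it follows that
$$J\ge\nu(I)-(\mathcal L_0+4)\,y/\tau_0\ge\nu(I)-\mathcal L_0\,\theta/\theta_0 .$$

Where $\rho<\theta$, the integrand of $J$ has expectation at most $48n/\theta$, by Lemma B.3. Where $\rho\ge\theta$, it is at most $(\rho-\theta/2)^{-1}\le(1+\theta/\rho)/\rho$. Taking expectations gives
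$$\nu(\rho<\theta)\le48n\int_{\rho<\theta}\frac\rho\theta\,\mathrm d\nu+\int_{\rho\ge\theta}\frac\theta\rho\,\mathrm d\nu+\mathcal L_0\frac\theta{\theta_0}.$$
Let $\alpha=1/(96n+4)$ and $m=\int_I\rho^{-\alpha}\,\mathrm d\nu$, which is finite. Multiply the last inequality by $\theta^{-1-\alpha}$ and integrate over $(0,\theta_0)$:
$$\frac{m-\mathcal L_0\theta_0^{-\alpha}}{\alpha}\le48n\,m+2m+2\mathcal L_0\theta_0^{-\alpha}.$$
Hence $m\le3\mathcal L_0\theta_0^{-\alpha}$. On the other hand, (B.3) gives $m\ge(2\rho_*)^{-\alpha}/(3\Lambda)$. Therefore

$$t/\rho_*\le8\Lambda\sqrt n\,(9\Lambda\mathcal L_0)^{96n+4}.\tag{B.5}$$

Estimates (B.4) and (B.5) prove (5.1), and the first inequality of (5.2) follows.

*Step 3: comparison with the input size.* Let $p=\min\{n,D\}$, $P=\max\{n,D\}$ and $r=\min\{n,\sqrt D\}$, so that $r\le\min\{p,\sqrt P\}$. Since $N\ge\binom{p+P}{p}\ge(1+P/p)^p$, both $p\log2$ and $p\log(P/p)$ are at most $\log N$.

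If $P\ge p^{3/2}$, then $r\log p\le2p\log(P/p)\le2\log N$. Otherwise $r\le p^{3/4}$, and $r\log p\le\frac32p\le3\log N$. In both cases,
$$r\log(nD)=r\log(P/p)+2r\log p\le7\log N ,$$
which is the second inequality of (5.2). ∎
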